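\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\B{\mathcal{B}}
\def\V{\mathcal{V}}
\def\E{\mathbb{E}}
\def\tr{\operatorname{tr}}

\title{\bf Stronger lower bounds for $t$-coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In 2017 Horsley and Singh turned the Ray-Chaudhuri--Wilson inequality into lower bounds on the size of $t$-$(v,k,\lambda)$ coverings. We remove the main restriction from their basic bound, and prove refinements that match or exceed each of their bounds. By a different method we show that, for fixed $t\geq3$ and $x=v/k$, every $t$-$(v,k,1)$ covering has at least
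\[x^t+\bigl(1+\min\{(t-2)\{x\},\,1-\{x\}\}\bigr)x^{t-1}-O(x^{t-4/3})\]
blocks, where $\{x\}$ is the fractional part of $x$. For large blocks this raises the second-order term of the known bounds. We also extend a family of exact covering numbers from a bounded range of $v$ to a range that grows linearly with $k$.
\end{abstract}

\section{Introduction}

Let $t$, $v$, $k$ and $\lambda$ be positive integers with $t\leq k\leq v$. A \emph{$t$-$(v,k,\lambda)$ covering} $(V,\B)$ consists of a $v$-set $V$ of \emph{points} and a multiset $\B$ of $k$-subsets of $V$, the \emph{blocks}, such that any $t$ points lie together in $\lambda$ or more blocks. We write $b(X)$ for the number of blocks containing a set $X$. The least possible value of $|\B|$ is the \emph{covering number} $C_\lambda(v,k,t)$. The subscript is dropped if $\lambda=1$, and $C_\lambda(v,k,0)$ is taken to be $\lambda$.

The blocks through a point give a covering of the other points, and so
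\begin{equation}\label{eq:Sch}
C_\lambda(v,k,t)\geq\left\lceil\tfrac vk\,C_\lambda(v-1,k-1,t-1)\right\rceil.
\end{equation}
Repeated use of \eqref{eq:Sch} gives the \emph{Sch\"onheim bound} $L_\lambda(v,k,t)$ \cite{Sch}. We are concerned with improving on it when the blocks are large.

For $t=2$, improvements were found by Todorov \cite{Tod} and F\"uredi \cite{Fur90}, and by Horsley \cite{Hor}, who adapted Bose's proof \cite{Bos} of Fisher's inequality. Franceti\'c, Herke and Horsley \cite{FHH} sharpened some of Horsley's bounds by determining the worst case of a greedy algorithm. A further bound comes from fractional matchings. F\"uredi, Kahn and Seymour \cite{FKS} proved that $\sum_e w(e)/(|e|-1+1/|e|)\leq1$ for every fractional matching $w$ of an intersecting hypergraph. Apply this to the dual of a pair covering, whose edges have size at least $x=v/k$, with $w\equiv1/k$. Convexity then gives
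\begin{equation}\label{eq:FKS}
C(v,k,2)\geq x^2+x-1.
\end{equation}

For general $t$, Horsley and Singh \cite{HS} combined the method of \cite{Hor} with Wilson's proof \cite{Wil} of the Ray-Chaudhuri--Wilson inequality \cite{RW}. Given $s\leq t/2$ and a lower bound $b_s$ on $b(X)$ for $s$-sets $X$, they define integers $a_s$ and $d$ (see Lemma~\ref{lem:HS}). Their main theorem is that
\begin{equation}\label{eq:HS}
C_\lambda(v,k,t)\geq\frac{\binom vs(b_s+1)}{\binom ks+1}\qquad\text{if } d<a_s,
\end{equation}
and they supplement it with four further bounds. Some individual covering numbers have since been settled by computer \cite{Gip,Kru}, but we know of no later general improvement for $t\geq3$.

Section~\ref{sec:prelim} sets out our approach. In Section~\ref{sec:basic} we extend \eqref{eq:HS} to all $d$. In Section~\ref{sec:improved} we refine this, and prove that the resulting bounds supersede all five bounds of \cite{HS}. Section~\ref{sec:large} contains our strongest result, the bound displayed in the abstract. When $x$ and $k/x$ are large and $x$ is bounded away from the integers, it exceeds the bounds that follow from \eqref{eq:Sch}, \eqref{eq:FKS} and \cite{FHH,Hor,HS} by a constant multiple of $x^{t-1}$. In Section~\ref{sec:exact} we obtain exact covering numbers, and Section~\ref{sec:small} gives numerical examples.

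\section{Strategy and preliminary results}\label{sec:prelim}

The \emph{$s$-incidence matrix} $A$ of a covering has a row for each $s$-set $X$ of points and a column for each block $B$. Its $(X,B)$ entry is $1$ if $X\subseteq B$ and $0$ otherwise. Our starting point is the following decomposition of $AA^T$. Results of \cite{HS} are numbered as in the arXiv version.

\begin{lemma}[{\cite[Lemma 3 and the discussion after it]{HS}}]\label{lem:HS}
Let $t,v,k,\lambda,s$ be positive integers with $2s\leq t<k<v$, and let $b_s,\ldots,b_{2s}$ be positive integers satisfying
\begin{itemize}[nosep]
\item[(i)] $L_\lambda(v-2s,k-2s,t-2s)\leq b_{2s}\leq C_\lambda(v-2s,k-2s,t-2s)$;
\item[(ii)] $\lceil\frac{v-i}{k-i}b_{i+1}\rceil\leq b_i\leq C_\lambda(v-i,k-i,t-i)$ for $s\leq i<2s$;
\item[(iii)] $a_\ell:=\sum_{i=0}^\ell(-1)^{i+\ell}\binom\ell ib_{2s-i}\geq0$ for $0\leq\ell\leq s$.
\end{itemize}
Put $d=b_s(\binom ks-1)-\sum_{i=0}^{s-1}\binom si\binom{v-s}{s-i}b_{2s-i}$. Then $d\geq0$ and $a_s<b_s$. In any $t$-$(v,k,\lambda)$ covering, $e_X:=b(X)-b_s$ is nonnegative for each $s$-set $X$. Moreover $AA^T=P+M$, where $P$ is positive semidefinite and $M$ is a symmetric nonnegative matrix whose row $X$ has diagonal entry $a_s+e_X$ and off-diagonal sum $d+e_X(\binom ks-1)$.
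\end{lemma}

Whenever these hypotheses are in force we write
\[N=\tbinom vs,\qquad K=\tbinom ks,\qquad a=a_s,\qquad d'=d+K-1,\qquad \V_i=\{X:e_X=i\}.\]

Let $\pi(M)$ be the number of positive eigenvalues of a real symmetric matrix $M$. This is the largest dimension of a subspace on which $M$ is positive definite. So $\pi$ cannot increase when we pass to a principal submatrix or subtract a positive semidefinite matrix. In particular, in Lemma~\ref{lem:HS},
\begin{equation}\label{eq:pi}
|\B|\geq\operatorname{rank}(AA^T)\geq\pi(M).
\end{equation}
In \cite{Hor,HS} a diagonally dominant submatrix of $M$ is found by means of a theorem of Caro and Tuza \cite{CT}. We estimate $\pi(M)$ with the tools in the next lemma instead. None of them is new: (i) is a form of a rank bound of Fan and Hoffman \cite{FH}, (ii) is Lov\'asz's partition argument \cite{Lov}, and (iv) is standard.

\begin{lemma}\label{lem:tools}
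Let $M=(m_{XY})$ be a real symmetric matrix indexed by a set $Z$, let $R_X=\sum_{Y\neq X}|m_{XY}|$, and let $j$ be a positive integer.
\begin{itemize}[nosep]
\item[(i)] If $D_X>0$ and $D_X\geq m_{XX}+R_X$ for all $X$, then $\pi(M)\geq\sum_Xm_{XX}/D_X$.
\item[(ii)] $Z$ can be split into $j$ parts, possibly empty, so that for each $X$ the sum of $|m_{XY}|$ over the other elements $Y$ of its part is at most $R_X/j$.
\item[(iii)] If $R_X<jm_{XX}$ for all $X$, then $\pi(M)\geq|Z|/j$.
\item[(iv)] If $\tr M\geq0$, then $(\tr M)^2\leq\pi(M)\tr(M^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $D$ be the diagonal matrix with entries $D_X$. Since $2|z_Xz_Y|\leq z_X^2+z_Y^2$, we have $z^TMz\leq z^TDz$ for all $z$. So no eigenvalue of $D^{-1/2}MD^{-1/2}$ exceeds $1$. The trace of this matrix is therefore at most its number of positive eigenvalues, which is $\pi(M)$.

(ii) Take a partition minimising the sum of $|m_{XY}|$ over pairs of distinct elements in the same part. An element violating the claim could be moved to another part so as to reduce this sum.

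(iii) The largest part in (ii) indexes a strictly diagonally dominant submatrix with positive diagonal, and such a matrix is positive definite.

(iv) The trace is at most the sum of the positive eigenvalues. Apply the Cauchy--Schwarz inequality to that sum.
\end{proof}

As in \cite{HS}, we express our bounds through the quantity
\begin{equation}\label{eq:CB}
CB(\alpha,\beta)=\frac{N(\alpha+(\alpha-\beta)b_s)}{(\alpha-\beta)K+1}
=\frac NK\left(b_s+\frac{\alpha K-b_s}{(\alpha K-b_s)+(b_s+1-\beta K)}\right).
\end{equation}
The next lemma is a slight extension of \cite[Lemma 13]{HS}.

\begin{lemma}\label{lem:CB}
Assume the hypotheses of Lemma~\ref{lem:HS}, and let $\alpha\geq\beta\geq0$. Suppose that $|\B|\geq\sum_Xf(e_X)$, where $f(i)\geq\alpha-i(\alpha-\beta)$ for all integers $i\geq0$. Then $|\B|\geq CB(\alpha,\beta)$. In particular, this conclusion holds if $\alpha\geq2\beta$ and $|\B|\geq\alpha|\V_0|+\beta|\V_1|$.
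\end{lemma}

\begin{proof}
Since $\sum_Xe_X=|\B|K-b_sN$, we have $|\B|\geq\alpha N-(\alpha-\beta)(|\B|K-b_sN)$. Now solve for $|\B|$. For the last claim take $f(0)=\alpha$, $f(1)=\beta$ and $f(i)=0$ for $i\geq2$.
\end{proof}

\section{Basic bound}\label{sec:basic}

Our first bound contains \eqref{eq:HS} as the case $\lfloor d/a_s\rfloor=0$.

\begin{theorem}\label{thm:basic}
Assume the hypotheses of Lemma~\ref{lem:HS}, with $a_s\geq1$. Then
\[C_\lambda(v,k,t)\geq\left\lceil\frac{\binom vs(b_s+1)}{\binom ks+1+\lfloor d/a_s\rfloor}\right\rceil.\]
\end{theorem}

\begin{proof}
Let $j=\lfloor d/a\rfloor+1$. The submatrix of $M$ indexed by $\V_0$ has diagonal entries $a$ and off-diagonal row sums at most $d<ja$. So $|\B|\geq|\V_0|/j$ by \eqref{eq:pi} and Lemma~\ref{lem:tools}(iii). Lemma~\ref{lem:CB} gives $|\B|\geq CB(1/j,0)=N(b_s+1)/(K+j)$.
\end{proof}

Before rounding, this exceeds the counting bound $b_sN/K$ exactly when $K>jb_s$. In the next section we work in that range.

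\section{Improved bounds}\label{sec:improved}

We now take account of the sets outside $\V_0$. The weight $c$ in the following proof is borrowed from the $c$-reduced excess of \cite{Hor}.

\begin{lemma}\label{lem:two}
Let $a$, $d_0$, $d_1$ be nonnegative real numbers with $d_0<a$, and let $M$ be a symmetric nonnegative matrix indexed by a disjoint union $S_0\cup S_1$. Suppose that each row in $S_i$ has diagonal entry $a+i$ and off-diagonal sum at most $d_i$. Then
\begin{itemize}
\item[(i)] $\displaystyle\pi(M)\geq|S_0|+\frac{(a+1)|S_1|-d_0^2|S_0|/a}{a+1+d_1}$;
\item[(ii)] if $d_0d_1<a(a+1)$, then $\pi(M)\geq|S_0|+|S_1|/h$, where $h=\lfloor d_1/(a+1)\rfloor+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d_0/a<c\leq1$. For $Y\in S_1$ put $w_Y=\sum_{X\in S_0}m_{XY}$. Let $M_c$ be obtained from the submatrix indexed by $S_1$ by subtracting $cw_Y$ from each diagonal entry $m_{YY}$. For $X,X'\in S_0$ and $Y\in S_1$ we have
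\[2z_Xz_{X'}\geq-(z_X^2+z_{X'}^2)/c,\qquad 2z_Xz_Y\geq-z_X^2/c-cz_Y^2.\]
Hence, writing $z'$ for the restriction of $z$ to $S_1$,
\[z^TMz\geq(a-d_0/c)\sum_{X\in S_0}z_X^2+z'^TM_cz'.\]
As $a-d_0/c>0$, it follows that $\pi(M)\geq|S_0|+\pi(M_c)$.

For (i), note that $\sum_Yw_Y\leq d_0|S_0|$, so $\tr M_c\geq(a+1)|S_1|-cd_0|S_0|$. Apply Lemma~\ref{lem:tools}(i) to $M_c$ with every $D_Y$ equal to $a+1+d_1$, and let $c$ tend to $d_0/a$.

For (ii), choose $c$ so that $cd_1<a+1$. Row $Y$ of $M_c$ has diagonal entry $a+1-cw_Y>0$, and its off-diagonal sum is at most
\[d_1-w_Y\leq\frac{d_1}{a+1}(a+1-cw_Y)<h(a+1-cw_Y).\]
So $\pi(M_c)\geq|S_1|/h$ by Lemma~\ref{lem:tools}(iii).
\end{proof}

\begin{theorem}\label{thm:improved}
Assume the hypotheses of Lemma~\ref{lem:HS}, with $a\geq1$. Let $j=\lfloor d/a\rfloor+1$ and suppose that $K>jb_s$. Then $C_\lambda(v,k,t)\geq\lceil CB(\alpha,\beta)\rceil$ in each of the following cases.
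\begin{itemize}
\item[(a)] $\displaystyle(\alpha,\beta)=\Bigl(\frac a{a+d},\ \frac{a+1}{a+1+d'}\Bigr)$.
\item[(b)] $\displaystyle(\alpha,\beta)=\Bigl(\frac1j-\frac{d^2}{j^2a(j(a+1)+d')},\ \frac{a+1}{j(a+1)+d'}\Bigr)$.
\item[(c)] $\displaystyle(\alpha,\beta)=\Bigl(\frac1j,\ \frac1{jh}\Bigr)$, where $\displaystyle h=\Bigl\lfloor\frac{d'}{j(a+1)}\Bigr\rfloor+1$, provided that $dd'<j^2a(a+1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $b_s\geq a+1$, we have $K-1\geq j(a+1)$.

Row $X$ of $M$ has sum $a+d+e_XK$. So \eqref{eq:pi} and Lemma~\ref{lem:tools}(i) give $|\B|\geq\sum_Xf(e_X)$, where
\[f(i)=\frac{a+i}{a+d+iK}=\frac1K\left(1+\frac{aK-a-d}{a+d+iK}\right).\]
As $aK\geq a(j+1)>a+d$, the function $f$ is convex and decreasing. Thus $f(i)\geq f(0)-i(f(0)-f(1))$ for integers $i\geq0$, and (a) follows from Lemma~\ref{lem:CB}.

For (b) and (c), use Lemma~\ref{lem:tools}(ii) to split $\V_0\cup\V_1$ into $j$ parts. Lemma~\ref{lem:two} applies to the submatrix indexed by each part, with $d_0=d/j<a$ and $d_1=d'/j$. Each part gives a lower bound on $\pi(M)$, and the average of these $j$ bounds is $\alpha|\V_0|+\beta|\V_1|$. By Lemma~\ref{lem:CB} it remains to check that $\alpha\geq2\beta$. Observe that $d_1\geq a+1+d_0$. In case (b) the required inequality is $d_1\geq a+1+d_0^2/a$, which holds because $d_0<a$. In case (c) it is $h\geq2$, which holds because $d_1\geq a+1$.
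\end{proof}

We now compare with \cite{HS}. Theorems 6, 15 and 18 of that paper give the bounds $CB(\alpha,\beta)$ for the following pairs, the last four under the assumption $b_s<K$.
\begin{itemize}[itemsep=1mm]
\item[(H1)] $(1,0)$, if $d<a$. This is \eqref{eq:HS}.
\item[(H2)] $\bigl(\frac{a+1}{2(d+1)},\frac{a+1}{2(d+K)}\bigr)$, if $d\geq a\geq1$.
\item[(H3)] $\bigl(1-\frac{d^2}{2a(a+1)},\frac{a+2}{2(d'+1)}\bigr)$, if $d<a$.
\item[(H4)] $\bigl(1,1-\frac{dd'}{a(a+1)}\bigr)$, if $\frac a2\leq d<a$ and $dd'<a(a+1)$.
\item[(H5)] $\bigl(1,\sqrt{\zeta(a+2)}-\frac12\zeta(d'+1)\bigr)$ with $\zeta=\frac d{(a+1)(a-d)}$, if $d<\frac a2$ and $d(d'+1)^2<4(a+1)(a+2)(a-d)$.
\end{itemize}

\begin{corollary}\label{cor:compare}
Suppose that one of (H1)--(H5) applies and exceeds $b_sN/K$. Then Theorem~\ref{thm:basic} or~\ref{thm:improved} gives a bound that is at least as large. Before rounding, (H2) is always improved strictly. The bound (H1) is improved strictly if $dd'<a(a+1)$ or $(b_s+1)d^2<(K-b_s)a(a+1)$, and hence whenever $K>2b_s$.
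\end{corollary}

\begin{proof}
By \eqref{eq:CB}, the old bound has $\alpha K>b_s$. Every $\beta$ in Theorem~\ref{thm:improved} satisfies $\beta K\leq a+1\leq b_s$. In the region $\alpha K>b_s\geq\beta K$, the second form of \eqref{eq:CB} is strictly increasing in both variables. So it suffices to compare the pairs coordinatewise. Put $\beta^*=(a+1)/(a+1+d')$.

For (H2), the difference $\frac a{a+d}-\frac{a+1}{2(d+1)}$ has the sign of $(a-1)(d-a)\geq0$. Thus $K>b_s(1+d/a)\geq jb_s$, and Theorem~\ref{thm:improved}(a) applies. Also $\beta^*>\frac{a+1}{2(d+K)}$.

In the other cases $j=1$ and $K>b_s$, so $d'\geq a+1$. This gives $a+1+d'\geq2(a+1)$ and $\frac{a+2}{2(d'+1)}\leq\beta^*$, and so part (b) dominates (H3). The value $1/h$ in part (c) is at least $\beta^*$. In (H4) we have $\beta\leq1-\frac{d'}{2(a+1)}\leq\beta^*$, so part (c) dominates it.

In (H5), maximising over $\zeta$ gives $\beta\leq\frac{a+2}{2(d'+1)}\leq\beta^*$, and we need only show that part (c) applies. If $dd'\geq a(a+1)$, then $d>0$ and
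\begin{align*}
d^2(d'+1)^2&\geq(a(a+1)+d)^2\\
&=4d(a+1)(a+2)(a-d)+d^2+(a+1)(a-2d)\bigl((a+2)(a-2d)-a\bigr).
\end{align*}
Since $a-2d\geq1$, this contradicts the hypothesis of (H5).

Finally, (H1) is a case of Theorem~\ref{thm:basic}. Part (c) exceeds it whenever part (c) applies. Substituting in \eqref{eq:CB} shows that part (b) exceeds it exactly when $(b_s+1)d^2<(K-b_s)a(a+1)$.
\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that $a\mid d$ and $(a+1)\mid d'$. A block diagonal matrix made of constant blocks of orders $1+d/a$ and $1+d'/(a+1)$ can have the diagonal entries and row sums prescribed for $\V_0$ and $\V_1$. Its rank is then exactly $\alpha|\V_0|+\beta|\V_1|$, with $\alpha$ and $\beta$ as in (a). So in this case the estimate behind (a) cannot be improved from those data alone.

For $(t,\lambda)=(2,1)$, essentially the bound (a) can also be extracted from F\"uredi's argument in \cite{Fur81}, which limits both the support and the weights of an extremal fractional matching. We have not seen it stated.
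\end{remark}

\section{A bound for large blocks when \texorpdfstring{$t\geq3$}{t>=3}}\label{sec:large}

The bounds above raise the average of $b(X)$ over $s$-sets by at most $1$, where $s\leq t/2$. In this section we obtain a gain of that size for $(t-1)$-sets, where it is worth far more.

The argument is a second moment count of block intersections. If a $(t-1)$-set lies in the least possible number of blocks, then these blocks have unusually small pairwise intersections. Many such sets therefore force the intersection sizes to have large variance. This in turn forces some sets to lie in very many blocks, which offsets the saving.

We use the following notation in this section only. Fix $t\geq3$ and put
\[n=t-1,\qquad x=v/k,\qquad r=\lceil x\rceil,\qquad \mu=\max\{r-x,\,1-1/n\},\qquad\delta=x^{-1/3}.\]
Note that $\frac12\leq\mu<1$. We assume that $x\geq2$. Implied constants depend only on $t$.

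Let $(V,\B)$ be a $t$-$(v,k,1)$ covering. We work with sequences of points, allowing repetition. For $Y\in V^j$ with $0\leq j\leq n$, let $b(Y)$ count the blocks containing all entries of $Y$, and put $g(Y)=b(Y)/x^{n-j}$. For $j<n$ we have $\sum_yb(Yy)=kb(Y)$, and so
\begin{equation}\label{eq:mart}
g(Y)=\frac1v\sum_{y\in V}g(Yy).
\end{equation}
If $Y\in V^n$, then the blocks containing $Y$ cover $V$, so $g(Y)$ is an integer that is at least $r$. By \eqref{eq:mart}, $g\geq r$ on all sequences.

Define $\theta$ by $|\B|=x^n(r+\theta)$, and \emph{assume that $\theta\leq1$}. By \eqref{eq:mart}, $g-r$ has mean $\theta$ on $V^j$ for every $j$. Let $\mathbf Y=(y_1,\ldots,y_n)$ be uniformly random in $V^n$. Writing $w_+=\max\{w,0\}$, put
\[\eta=\Pr(g(\mathbf Y)=r),\qquad\sigma=\E\,(g(\mathbf Y)-r-1)_+.\]
Then
\begin{equation}\label{eq:theta}
\theta=1-\eta+\sigma.
\end{equation}
We will bound $\eta$ from above and $\sigma$ from below. For blocks $B,B'$ let $W=W(B,B')=x|B\cap B'|/k$. Sums over $B,B'$ are over ordered pairs of members of the multiset $\B$.

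\begin{lemma}\label{lem:pairs}
Let $Y\in V^j$ with $0\leq j<n$, and let $\eta(Y)$ be the proportion of $Z\in V^{n-j}$ with $g(YZ)=r$. If $\psi$ is nonnegative, nonincreasing and convex on $(0,\infty)$, then
\[\sum_{B,B'\supseteq Y,\ W>0}W^{n-j}\psi(W)\geq\eta(Y)\,x^{2(n-j)}\,r(r-1)\,\psi\Bigl(\frac{\mu x}{r-1}\Bigr).\]
In particular, $\eta\leq\mu^n+O(1/x)$.
\end{lemma}

\begin{proof}
The left side equals $(x/k)^{n-j}\sum_{Z\in V^{n-j}}\sum_{B,B'\supseteq YZ}\psi(W)$. Suppose that $g(YZ)=r$, and let $B$ contain $YZ$. The other $r-1$ blocks containing $YZ$ cover $V\setminus B$. So the sizes of their intersections with $B$ sum to at most
\[(r-1)k-(v-k)=(r-x)k\leq\mu k.\]
Hence $W$ has mean at most $\mu x/(r-1)$ over the $r(r-1)$ ordered pairs of distinct blocks containing $YZ$. Apply Jensen's inequality to each of the $\eta(Y)v^{n-j}$ such $Z$, and note that $xv/k=x^2$.

For the last claim take $j=0$ and $\psi(w)=w^{-n}$. The left side is then at most $|\B|^2\leq x^{2n}(r+1)^2$, and $\mu x/(r-1)=\mu+O(1/x)$.
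\end{proof}

Call a sequence \emph{good} if $g\leq r+x^{1/3}$ on all of its subsequences, including itself. Call it \emph{heavy} if $g\geq r+x^{5/3}$ on the sequence itself. By Markov's inequality, a random sequence of any length up to $n$ is good with probability $1-O(\delta)$, and heavy with probability at most $x^{-5/3}$. Also, by \eqref{eq:mart},
\begin{equation}\label{eq:few}
\text{if $Y$ is good and has length less than $n$, then $Yy$ is heavy for at most $\delta k$ points $y$,}
\end{equation}
because $vx^{1/3}/x^{5/3}=\delta k$.

For $1\leq i<l\leq n$, let $E_{il}\subseteq V^n$ be the event that
\[(y_1,\ldots,y_{i-1},y_i)\text{ and }(y_1,\ldots,y_{i-1},y_l)\text{ are good, and }(y_1,\ldots,y_i,y_l)\text{ is heavy.}\]
For $E\subseteq V^n$ define
\[\nu(E)=\E\,[g(\mathbf Y)1_E]=v^{-n}\sum_{B\in\B}|E\cap B^n|.\]
By symmetry $\nu(E_{il})$ does not depend on $l$, and we denote it by $c_i$.

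\begin{lemma}\label{lem:var}
For $1\leq i<n$ we have $c_i\geq\eta(1-\mu)^2\mu^{i-1-n}-O(\delta)$.
\end{lemma}

\begin{proof}
Let $j=i-1$ and $\psi(w)=(1-w)_+^2/w^{n-j}$. This is a product of two nonnegative, nonincreasing convex functions, so Lemma~\ref{lem:pairs} applies to it. It is bounded and Lipschitz on $[\frac12,\infty)$.

Fix a good $Y\in V^j$. Let $U$ be the set of points $y$ for which $Yy$ is good, and let $W'=x|B\cap B'\cap U|/k$. Since $W'\leq W$, we have $(1-W)_+^2\leq(1-W')^2$. Expanding the square gives
\[\sum_{B,B'\supseteq Y}(1-W')^2=b(Y)^2-\frac{2x}k\sum_{y\in U}b(Yy)^2+\frac{x^2}{k^2}\sum_{y,z\in U}b(Yyz)^2.\]
Dividing by $x^{2(n-j)}$ and using Lemma~\ref{lem:pairs}, we obtain
\[r^2\bigl(\eta(Y)\psi(\mu)-O(1/x)\bigr)\leq g(Y)^2-\frac2v\sum_{y\in U}g(Yy)^2+\frac1{v^2}\sum_{y,z\in U}g(Yyz)^2.\]
Sum this over all good $Y$ and divide by $v^j$. The left side becomes at least $r^2(\eta\psi(\mu)-O(\delta))$. On the right, the first term becomes at most $r^2(1+O(\delta))$. The second, with its sign, becomes at most $-2r^2(1-O(\delta))$, because $g\geq r$ and a random $Yy$ is good with probability $1-O(\delta)$.

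We split the third term in two. If $Yyz$ is not heavy, then on this sequence
\[g^2=rg+g(g-r)\leq rg+(r+x^{5/3})(g-r).\]
So these sequences contribute at most $r(r+\theta)+(r+x^{5/3})\theta=r^2(1+O(\delta))$. If $Yyz$ is heavy and $y,z\in U$, then $b(Yyz)\leq b(Yy)$ gives
\[g(Yyz)\leq xg(Yy)\leq x(r+x^{1/3})\leq r^2(1+\delta).\]
These are exactly the sequences that define $E_{i,i+1}$, so by \eqref{eq:mart} they contribute at most $r^2(1+\delta)c_i$.

Altogether $\eta\psi(\mu)\leq(1+\delta)c_i+O(\delta)$. As $\psi(\mu)=(1-\mu)^2\mu^{i-1-n}$, the result follows.
\end{proof}

\begin{lemma}\label{lem:add}
We have $\sigma\geq\sum_{i=1}^{n-1}(n-i)c_i-O(\delta)$.
\end{lemma}

\begin{proof}
Let $E$ be the union of the events $E_{il}$. Then $\Pr(E)=O(x^{-5/3})$, and so
\[\sigma\geq\nu(E)-(r+1)\Pr(E)=\nu(E)-O(\delta).\]
Since $\sigma\leq1$ by \eqref{eq:theta}, this also shows that $\nu(E)=O(1)$. By Bonferroni's inequality, it now suffices to prove that $\nu(E_{il}\cap E_{i'l'})=O(\delta)$ for $(i,l)\neq(i',l')$. We may suppose that $l<l'$, or that $l=l'$ and $i<i'$.

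If $l=l'$, then $(y_1,\ldots,y_i,y_l)$ is a subsequence of $(y_1,\ldots,y_{i'-1},y_{l'})$. If $l\leq i'$, then it is a subsequence of $(y_1,\ldots,y_{i'})$. A good sequence has no heavy subsequence, so in both cases the two events are disjoint.

Otherwise $i'<l<l'$, and $E_{i'l'}$ does not depend on $y_l$. Fix a block $B$ and all coordinates except $y_l$. By \eqref{eq:few}, at most $\delta k$ of the $k$ choices of $y_l\in B$ put the sequence in $E_{il}$. Hence $\nu(E_{il}\cap E_{i'l'})\leq\delta\nu(E_{i'l'})=O(\delta)$.
\end{proof}

\begin{theorem}\label{thm:large}
For each $t\geq3$ there is a constant $\gamma_t$ such that, for all $v\geq k\geq t$ and with $x=v/k$,
\[C(v,k,t)\geq x^t+\bigl(1+\min\{(t-2)\{x\},\,1-\{x\}\}\bigr)x^{t-1}-\gamma_tx^{t-4/3}.\]
\end{theorem}

\begin{proof}
The case $x<2$ is absorbed by the constant, so let $x\geq2$. We have
\[r+n(1-\mu)=x+1+\min\{(t-2)\{x\},\,1-\{x\}\}.\]
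So we must show that every covering has $\theta\geq n(1-\mu)-O(\delta)$. Since $n(1-\mu)\leq1$, we may assume that $\theta\leq1$, and the lemmas above apply. Lemmas~\ref{lem:var} and~\ref{lem:add}, together with the identity
\[(1-\mu)^2\sum_{i=1}^{n-1}(n-i)\mu^{i-1}=\mu^n-1+n(1-\mu),\]
give $\sigma\geq\eta-\eta\mu^{-n}(1-n(1-\mu))-O(\delta)$. Then \eqref{eq:theta} yields
\[\theta\geq1-\eta\mu^{-n}\bigl(1-n(1-\mu)\bigr)-O(\delta).\]
Finally, $1-n(1-\mu)\geq0$, and $\eta\mu^{-n}\leq1+O(1/x)$ by Lemma~\ref{lem:pairs}. Hence $\theta\geq n(1-\mu)-O(\delta)$.
\end{proof}

To compare this with other bounds, let $x$ and $k/x$ tend to infinity with $\{x\}$ tending to $\varepsilon\in(0,1)$. Each bound then has the form $x^t+(\kappa+o(1))x^{t-1}$. One application of a bound $CB(\alpha,\beta)$ gains at most a factor $1+1/b_s$ over the counting bound, and $b_s\geq x^2$ unless $(t,s)=(2,1)$. So these bounds affect $\kappa$ only when they are applied to pair coverings and then lifted by \eqref{eq:Sch}. For pair coverings $a\sim x$ and $d\sim(1-\varepsilon)k$, and substitution in \eqref{eq:CB} gives the following values.
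\begin{center}
\begin{tabular}{|l|l|}\hline
bound&$\kappa$\\\hline
Sch\"onheim&$1-\varepsilon$\\
\cite{Hor,HS}&$\max\{1-\varepsilon,\ 1-2(1-\varepsilon)^2\}$\\
\eqref{eq:FKS}&$1$\\
Theorem~\ref{thm:improved}(a)&$1+\varepsilon(1-\varepsilon)$\\
Theorem~\ref{thm:large}&$1+\min\{(t-2)\varepsilon,\ 1-\varepsilon\}$\\\hline
\end{tabular}
\end{center}
The method of \cite{FHH} uses only the off-diagonal row sums of $M$. Near-constant diagonal blocks as in Remark~\ref{rem:sharp} show that it cannot give more than $\kappa=1+\varepsilon(1-\varepsilon)$. Thus Theorem~\ref{thm:large} is strictly the best of these bounds for every $t\geq3$ and every $\varepsilon\in(0,1)$.

The coefficient in Theorem~\ref{thm:large} is sharp when $x$ is a prime power $q$, since the hyperplanes of $AG(t,q)$ form a covering with $q^t+q^{t-1}+\cdots+q$ blocks. We do not know whether it is sharp for any $\varepsilon\in(0,1)$.

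\section{An infinite family of exact covering numbers}\label{sec:exact}

Replacing each point of $AG(t,q)$ by $m$ points shows that $C(v,mq^{t-1},t)\leq q(q^t-1)/(q-1)$ for $v\leq mq^t$ (see \cite[Lemma 8]{HS}). Equality is proved in \cite[Theorem 10]{HS} for at most $2q-2$ values of $v$, however large $m$ is. Beyond that range the Sch\"onheim estimate for $b(X)$ drops. We get past this by showing that few sets attain the lower value, and by allowing $M$ to have a few negative entries. For related results when $t=2$, see \cite{Fur90,Tod}.

\begin{theorem}\label{thm:exact}
Let $q$ be a prime power, and let $t\geq2$ and $m\geq1$ be integers. Then $C(v,mq^{t-1},t)=q(q^t-1)/(q-1)$ for every integer $v$ with
\[mq^t-\frac mt\Bigl(1-\frac1q\Bigr)^{2t-2}\leq v\leq mq^t.\]
\end{theorem}

\begin{proof}
Only the lower bound is needed. Put $k=mq^{t-1}$, $e=qk-v$, $p=q/(q-1)$ and $n_i=(q^i-1)/(q-1)$. The hypothesis says that $0\leq etp^{2t-2}q^{t-1}\leq k$. We prove the following for $1\leq i\leq t$ by induction.
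\begin{quote}
Every $i$-$(v,k,1)$ covering has at least $qn_i$ blocks. If it has exactly $qn_i$, then at most $F_i=(i-1)p^{2i-3}en_i$ points lie in fewer than $n_i$ blocks.
\end{quote}
For $i=1$ this holds because $e<k$ and $n_1=1$.

Let $i\geq2$, and let $(V,\B)$ be an $i$-$(v,k,1)$ covering with $|\B|\leq qn_i$. The blocks through a point $y$ form an $(i-1)$-$(v,k,1)$ covering of $V$. So $b(\{y\})\geq qn_{i-1}=n_i-1$. In the same way $b(\{y,z\})\geq n_{i-1}-1$ for all points $y,z$, this being trivial if $i=2$.

Let $S$ be the set of points in exactly $n_i-1$ blocks. Put $m_{yz}=b(\{y,z\})-n_{i-1}$ and $a=(q-1)n_{i-1}=q^{i-1}-1$. For $y\in S$ we have
\[m_{yy}=a,\qquad-1\leq m_{yz}\leq a,\qquad\sum_{z\in V}m_{yz}=n_{i-1}(qk-v)=en_{i-1}.\]
By induction, applied to the blocks through $y$, at most $F_{i-1}$ of the $m_{yz}$ are negative. Therefore
\[\sum_{z\in V}m_{yz}^2\leq a(en_{i-1}+F_{i-1})+F_{i-1}.\]
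Let $M=(m_{yz})_{y,z\in S}$. Adding $n_{i-1}$ to every entry of $M$ gives a Gram matrix of vectors in $\mathbb R^{|\B|}$, so $\pi(M)\leq qn_i$. Lemma~\ref{lem:tools}(iv) and the inequality $(a+1)/a\leq p$ now give
\[|S|\leq qn_i\,\frac{aen_{i-1}+(a+1)F_{i-1}}{a^2}\leq pen_i+\frac{p^2n_iF_{i-1}}{n_{i-1}}\leq F_i.\]
Counting incidences,
\[k|\B|\geq n_iv-|S|\geq qn_ik-eip^{2i-3}n_i>(qn_i-1)k,\]
where the last step uses $n_i<pq^{i-1}$ and the hypothesis. So $|\B|=qn_i$, and the induction is complete.
\end{proof}

For fixed $q$ and $t$, this extends \cite[Theorem 10]{HS} for all sufficiently large $m$. For small $m$ the earlier range can be the longer one.

\section{Improvements for small parameter sets}\label{sec:small}

Table~\ref{tab:small} gives a few examples with $\lambda=1$, each of which can be checked by hand. The column ``earlier'' shows the best bound given by \eqref{eq:Sch}, \eqref{eq:FKS} and (H1)--(H5). The last two parameter sets appear in the tables of \cite{HS}, whose theorems give $176$ and $3220$ for them.

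\begin{table}[ht]
\centering
\caption{Some improved lower bounds on $C(v,k,t)$}\label{tab:small}
\medskip
\begin{tabular}{|l|c|l|c|c|c|c|l|}\hline
$(v,k,t)$&$s$&$b_s,\ldots,b_{2s}$&$a$&$d$&earlier&new&obtained from\\\hline
$(138,39,2)$&1&$4,1$&3&15&16&17&Theorem~\ref{thm:improved}(a)\\
$(191,20,2)$&1&$10,1$&9&0&102&105&Theorem~\ref{thm:improved}(c)\\
$(211,39,2)$&1&$6,1$&5&18&34&35&Theorem~\ref{thm:basic}\\
$(212,40,3)$&&&&&181&186&the row above and \eqref{eq:Sch}\\
$(148,32,5)$&2&$146,30,6$&92&0&3220&3221&Theorem~\ref{thm:improved}(c)\\\hline
\end{tabular}
\end{table}

The second row is also out of reach of the method of \cite{FHH}. With $103$ blocks, the multigraph given by the off-diagonal entries of $M$ could have $41$ isolated vertices and $150$ vertices of degree $19$. Fifty triangles with edges of multiplicity $9$, together with a perfect matching, realise these degrees. In that multigraph no set of more than $91$ vertices induces maximum degree less than $9$, so $103$ blocks cannot be excluded in this way.

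We have not made an exhaustive comparison with \cite{FHH}, with \cite{Tod}, or with computer results, and any of these may be better for particular small parameter sets. Theorem~\ref{thm:large} is not used in the table, because we have not estimated $\gamma_t$.

\end{document}
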